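\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem (Crainic--Fernandes)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\src}{\mathbf s}
\newcommand{\tgt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\title[A finite-dimensional proof of the integrability theorem]{A finite-dimensional proof of the integrability theorem for Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crainic and Fernandes proved that a Lie algebroid is integrable exactly when its monodromy groups are locally uniformly discrete. We give a short, self-contained proof whose only analytic tools are ordinary differential equations and the inverse function theorem, both in finite dimensions. The charts of the integrating groupoid are written down directly. No Banach manifold, foliation or local groupoid is needed.
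\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the passage from a Lie bracket on the sections of a vector bundle to a smooth multiplication. Crainic and Fernandes \cite{CF} determined when this passage is possible. Our purpose is to reach their theorem by a more elementary route.

We first fix the terminology. A \emph{Lie algebroid} is a vector bundle $\pi:A\to M$ with a Lie bracket on $\Gamma(A)$ and a bundle map $\#:A\to TM$, the \emph{anchor}, such that
\[
[\alpha,f\beta]=f[\alpha,\beta]+\#\alpha(f)\beta,\qquad \#[\alpha,\beta]=[\#\alpha,\#\beta].
\]
The kernel $\g_x$ of $\#$ at $x$ is a Lie algebra, whose center we write $Z(\g_x)$. A \emph{Lie groupoid} $\HH$ over $M$ is a groupoid whose arrows form a manifold, whose structure maps are smooth, and whose source $\src$ and target $\tgt$ are submersions. The product $gh$ is defined when $\src(g)=\tgt(h)$. Manifolds are second countable. The base $M$ and the $\src$-fibers are Hausdorff, but $\HH$ need not be. The Lie algebroid of $\HH$ is $\ker d\src|_M$, with anchor $d\tgt$ and with the bracket of right-invariant vector fields. A Lie algebroid which arises in this way is called \emph{integrable}.

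Lie algebras and foliations are always integrable, but Almeida and Molino \cite{AM} found Lie algebroids which are not. The obstruction is expressed through the notions of $A$-path and of homotopy of $A$-paths, recalled in \S\ref{sec:paths}. An element of $\g_x$ can be regarded as a constant $A$-path, and the \emph{monodromy group} at $x$ is
\[
N_x(A)=\{v\in Z(\g_x): \text{the constant path $v$ is homotopic to the zero path}\}.
\]
Choose a norm on $A$ and put $r(x)=\inf\{|v|: 0\ne v\in N_x(A)\}$, with $\inf\emptyset=+\infty$. We shall prove the following result, which is Theorem 4.1 of \cite{CF}.

\begin{mainthm}
The following conditions on a Lie algebroid $A$ over $M$ are equivalent:
\begin{itemize}
\item[(i)] $A$ is integrable;
\item[(ii)] at every $x\in M$ the group $N_x(A)$ is discrete and $\liminf_{y\to x}r(y)>0$;
\item[(iii)] every $0_x$ has a neighborhood in $A$ which contains no nonzero element of $\bigcup_{y\in M}N_y(A)$.
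\end{itemize}
\end{mainthm}

The candidate for an integration is the \emph{Weinstein groupoid} $\G$ of homotopy classes of $A$-paths. It goes back to Cattaneo and Felder \cite{CaFe}, \v Severa \cite{Se} and Weinstein, and for Lie algebras to Duistermaat and Kolk \cite{DK}. The difficulty is to make it smooth. In \cite{CF} (see also \cite{CF2}) the $A$-paths are organized into a Banach manifold, the homotopy classes are identified with the leaves of a foliation of finite codimension, and charts are obtained from transversals and their holonomy. The same foliation underlies the stack of Tseng and Zhu \cite{TZ} and the diffeological integration of Villatoro \cite{Vi}.

Finite-dimensional methods are available for parts of the theory. Cabrera, M\u arcu\c t and Salazar \cite{CMS} construct a \emph{local} Lie groupoid from a spray, building on Yudilevich's solution of the Maurer--Cartan equation \cite{Yu}. Fernandes and Michiels \cite{FM} complete a local groupoid to a global one, show that the result is smooth when the associators are uniformly discrete, and compare associators with monodromy. Meinrenken \cite{Me} gives a direct treatment of the transitive case.

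Our approach is to use the multiplication of $\G$, which exists from the outset, and to look only at finite-dimensional families of paths. A linear differential equation measures how the class of a path moves within a family. We call a family with $\dim M+\operatorname{rank}A$ parameters a \emph{prechart} if this motion is nondegenerate. There are three things to check:
\begin{itemize}
\item every element of $\G$ lies in a prechart (Proposition \ref{prop:exist});
\item every smooth family in $\G$ factors locally and smoothly through any prechart that it meets (Proposition \ref{prop:factor});
\item under (iii), precharts are locally injective (Proposition \ref{prop:inj}).
\end{itemize}
The second point follows by solving one differential equation, and the third by one application of the inverse function theorem. The second point then gives at once the smoothness of the changes of chart, of the multiplication and of the inversion. We never have to prove that a distribution is involutive, to solve the Maurer--Cartan equation on a chart, or to verify the axioms of a local groupoid.

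Section \ref{sec:paths} contains the one existence lemma on which everything rests. Precharts are studied in \S\ref{sec:groupoid} and their injectivity in \S\ref{sec:mon}. The theorem is proved in \S\ref{sec:proof}, and \S\ref{sec:compl} contains some complements.

\subsection*{Credits}
Several ingredients are known, and we include their proofs only for completeness. Lemma \ref{lem:fill} and Lemma \ref{lem:hol} are forms of Propositions 1.3 and 1.6 of \cite{CF}. That the first needs only the compatibility of anchor and bracket is familiar from \cite{GJ}. Moving a homotopy by extending it to a family of sections is a device of \cite[\S2.1]{CF}. Proposition \ref{prop:small} follows Claims 2 and 4 of \cite[\S4.3]{CF}, with a crude version of Yorke's period bound \cite{Yo}. The boundary relation \eqref{eq:boundary} appears in \cite{Br}. The form $\theta$ of \S\ref{sub:pre} is the realization form of \cite{Yu,CMS}, taken for a general family of paths, and we solve the same kind of differential equation with it as \cite{CMS} does to define the local product. Plots come from diffeology, and a factorization property like Proposition \ref{prop:factor} is obtained in \cite{Vi} from the Banach foliation. Recognizing a bracket by testing it on morphisms from tangent bundles is also done in \cite[Lemma 2.6]{Sh}. Our contribution is the direct proof of factorization and injectivity, and the resulting proof of the global theorem.

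\section{$A$-paths and squares}\label{sec:paths}

Throughout, $A$ is a Lie algebroid of rank $k$ over $M$, and $I=[0,1]$. Paths, sections and families are smooth (see \S\ref{sub:reg} for lower regularity), and parameter manifolds may have corners.

By a \emph{frame at $x$} we mean compactly supported sections $e_1,\dots,e_k$ of $A$ which form a basis near $x$. For $u,v\in\R^k$ we write $e_u=\sum u^ie_i$ and, near $x$,
\[
\#e_u=\rho_u,\qquad [e_u,e_v]=e_{c(u,v)}.
\]
In coordinates on $M$, the anchor identity and the Jacobi identity become
\begin{gather}
\rho_{c(u,v)}=D\rho_v\cdot\rho_u-D\rho_u\cdot\rho_v,\label{eq:anchor}\\
\sum_{\rm cyclic}\Big(c(u_1,c(u_2,u_3))+(\rho_{u_1}c)(u_2,u_3)\Big)=0,\label{eq:jacobi}
\end{gather}
where $\rho_uc$ is the derivative of $c$ along the vector field $\rho_u$.

\subsection{Flat forms}
Fix a connection $\nabla$ on the vector bundle $A$, and let
\[
T(\alpha,\beta)=\nabla_{\#\alpha}\beta-\nabla_{\#\beta}\alpha-[\alpha,\beta],
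\]
which is a tensor. A bundle map $\omega:TS\to A$ over $\gamma:S\to M$ is a Lie algebroid morphism, or for short a \emph{flat form}, if
\[
\#\omega=d\gamma,\qquad (d^\nabla\omega)(X,Y)=T(\omega X,\omega Y).
\]
In view of the first equation, a change of $\nabla$ adds the same term to both sides of the second. So flatness does not depend on $\nabla$. It is clearly preserved under pull-back by smooth maps $S'\to S$.

A flat form $a\,dt$ on $I$ is an \emph{$A$-path}. The only condition is that $\#a$ be the velocity of $\pi\circ a$. A flat form $a\,dt+b\,d\eps$ on $I^2$ will be called a \emph{square}. Here the conditions are $\#a=\partial_t\gamma$, $\#b=\partial_\eps\gamma$ and
\begin{equation}\label{eq:square}
\nabla_tb-\nabla_\eps a=T(a,b).
\end{equation}
In a frame, the last equation of a square reads
\begin{equation}\label{eq:squareloc}
\partial_tb-\partial_\eps a+c(a,b)=0.
\end{equation}
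A square with $b(0,\eps)=b(1,\eps)=0$ for all $\eps$ is a \emph{homotopy} from $a(\cdot,0)$ to $a(\cdot,1)$. The base paths of a homotopy have fixed end-points.

\begin{example}\label{ex:MC}
Let $\HH$ integrate $A$, and let $\alpha^R$ denote the right-invariant extension of a section $\alpha$. The \emph{Maurer--Cartan form} $\theta_\HH:\ker d\src\to A$ is defined by $\theta_\HH(\alpha^R)=\alpha\circ\tgt$. It is flat on each $\src$-fiber. Indeed $\#\theta_\HH=d\tgt$, and in a frame
\[
d\theta_\HH(e_u^R,e_v^R)=-\theta_\HH([e_u^R,e_v^R])=-c(u,v).
\]
Hence every smooth map $h$ from $I^2$ to an $\src$-fiber gives a square $h^*\theta_\HH$.
\end{example}

\subsection{Filling a square}
A square is determined by one of its components and one side of the other.

\begin{lemma}\label{lem:fill}
Let $a(\cdot,\eps)$, $\eps\in I$, be a family of $A$-paths, let $\gamma=\pi\circ a$, and let $b_0$ be an $A$-path over $\gamma(0,\cdot)$. There is a unique $b$ with $b(0,\cdot)=b_0$ for which $a\,dt+b\,d\eps$ is a square. It depends smoothly on any additional parameters. The same holds with the roles of $(t,a)$ and $(\eps,b)$ exchanged.
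\end{lemma}

\begin{proof}
For each $\eps$, \eqref{eq:square} is an inhomogeneous linear differential equation in $t$ for $b$. It has a unique solution on $I$ with the given initial value, smooth in all parameters. It remains to show that $\delta=\#b-\partial_\eps\gamma$ vanishes. In a frame where $\nabla=d+\Gamma$, equation \eqref{eq:square} is
\[
\partial_tb-\partial_\eps a=-c(a,b)-\Gamma(\delta)a.
\]
Using $\partial_t\gamma=\rho_a$ and then \eqref{eq:anchor}, we get
\[
\partial_t\delta=D\rho_b\cdot\rho_a-D\rho_a\cdot\partial_\eps\gamma+\rho_{\partial_tb-\partial_\eps a}
=D\rho_a\cdot\delta-\rho_{\Gamma(\delta)a}.
\]
This equation is linear and homogeneous in $\delta$, and $\delta=0$ at $t=0$. Hence $\delta=0$. The last assertion holds because $T$ is skew.
\end{proof}

\subsection{Trajectories}\label{sub:traj}
Our families of sections will always be supported in a fixed compact set. Given a time-dependent section $\eta_t$ and a point $y$, let $\gamma$ be the integral curve of $\#\eta_t$ starting at $y$. The $A$-path $t\mapsto\eta_t(\gamma(t))$ is the \emph{trajectory} of $\eta$ from $y$. It depends smoothly on $y$ and on parameters. By uniqueness of integral curves, it is the only $A$-path $a$ starting at $y$ with $a(t)=\eta_t(\pi a(t))$.

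If $K$ is $I$ or $I^2$, every map $b:K\to A$ has an \emph{extension}: a family of sections $\eta_\kappa$, $\kappa\in K$, such that
\[
\eta_\kappa(\pi b(\kappa))=b(\kappa),\qquad \eta_\kappa=0\ \text{ whenever } b(\kappa)=0.
\]
To obtain one, take finitely many functions $\chi_j$ with $\sum\chi_j^2=1$ on $\pi b(K)$, each compactly supported in the domain of a local basis $(e_{j,i})_i$. If $b_j^i(\kappa)$ are the components of $b(\kappa)$ in that basis, put
\[
\eta_\kappa=\sum_{i,j}\chi_j(\pi b(\kappa))\,b_j^i(\kappa)\,\chi_je_{j,i}.
\]
In particular, every $A$-path is a trajectory.

\section{The Weinstein groupoid and its precharts}\label{sec:groupoid}

In this section we recall the groupoid of homotopy classes and construct its would-be charts. No assumption is made on the monodromy.

\subsection{The groupoid $\G$}
Fix a smooth $\tau:I\to I$ equal to $0$ near $0$ and to $1$ near $1$, and put $a^\tau(t)=\tau'(t)a(\tau(t))$. If $a_1$ starts where $a_0$ ends, their \emph{concatenation} $a_1\odot a_0$ is the $A$-path equal to $2a_0^\tau(2t)$ for $t\le\frac12$ and to $2a_1^\tau(2t-1)$ for $t\ge\frac12$.

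After pull-back by $(t,\eps)\mapsto(t,\tau(\eps))$, homotopies can be stacked smoothly. So homotopy, which is plainly reflexive and symmetric, is an equivalence relation. After pull-back by $(t,\eps)\mapsto(\tau(t),\eps)$, they can be placed side by side. So $[a_1][a_0]=[a_1\odot a_0]$ is well defined on the set $\G$ of homotopy classes. We write $\src[a]=\pi a(0)$, $\tgt[a]=\pi a(1)$, and $1_x$ for the class of the zero path $0_x$.

Let $\omega$ be a flat form on an interval or on $I^2$, and let $\ell$ be a path from $p$ to $q$ in its domain. The class
\[
\omega[q,p]:=[\ell^*\omega]\in\G
\]
does not depend on $\ell$, since pulling $\omega$ back by $(1-\eps)\ell_0(t)+\eps\ell_1(t)$ gives a homotopy. A concatenation of pull-backs is the pull-back along the concatenated path, so
\begin{equation}\label{eq:cocycle}
\omega[q',q]\,\omega[q,p]=\omega[q',p],\qquad \omega[p,p]\text{ is a class }1_x.
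\end{equation}
It follows that $\G$ is a groupoid. Indeed, \eqref{eq:cocycle} for $\omega=a\,dt$ shows that the $1_x$ are units and that $[a]=a[1,0]$ has the inverse $a[0,1]$, the class of $t\mapsto-a(1-t)$. For associativity, apply \eqref{eq:cocycle} to the flat form on $[0,3]$ obtained by laying three paths $a_j^\tau$ end to end. For a square, \eqref{eq:cocycle} gives the \emph{boundary relation}
\begin{equation}\label{eq:boundary}
[a(\cdot,1)]\,[b(0,\cdot)]=[b(1,\cdot)]\,[a(\cdot,0)].
\end{equation}

\subsection{Plots}
A map $p:Z\to\G$ from a manifold is a \emph{plot} if it is locally of the form $z\mapsto[a_z]$ for a smooth family of $A$-paths $a_z$. Then $\src\circ p$ and $\tgt\circ p$ are smooth. The following are plots: $x\mapsto1_x$; the maps $(q,p)\mapsto\omega[q,p]$ above; the composite of a plot with a smooth map into $Z$; the pointwise inverse of a plot; and the pointwise product of two composable plots.

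A plot through a unit can be represented by paths close to the zero path:

\begin{lemma}\label{lem:straight}
If $p$ is a plot and $p(z_0)=1_x$, then near $z_0$ we have $p(z)=[a_z]$ for a smooth family with $a_{z_0}=0_x$.
\end{lemma}

\begin{proof}
Write $p(z)=[a'_z]$ near $z_0$. Choose a homotopy $a\,dt+b\,d\eps$ from $a'_{z_0}$ to $0_x$, and an extension $\eta_{t,\eps}$ of $b$. For each $z$ and $t$, let $b_z(t,\cdot)$ be the trajectory of $\eta_{t,\cdot}$ from $\pi a'_z(t)$. Lemma \ref{lem:fill}, with the roles exchanged, gives squares $\tilde a_z\,dt+b_z\,d\eps$ with $\tilde a_z(\cdot,0)=a'_z$, smooth in $z$. They are homotopies, because $\eta_{0,\eps}=\eta_{1,\eps}=0$. At $z_0$ uniqueness gives first $b_{z_0}=b$ and then $\tilde a_{z_0}=a$. So $a_z=\tilde a_z(\cdot,1)$ is the required family.
\end{proof}

\subsection{Precharts}\label{sub:pre}
Let $W\subset\R^k\times M$ be open. Vectors and curves in $W$ along which the $M$-component is constant are called \emph{vertical}. Consider a smooth family of $A$-paths $a_w$, $w\in W$, such that $a_{(u,y)}$ starts at $y$, and put $E(w)=[a_w]$.

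For a vertical vector $\xi\in\R^k$ at $w$, let $\nabla_\xi a$ be the covariant derivative of the family in the direction $\xi$, and solve along $a_w$ the equation
\begin{equation}\label{eq:theta}
\nabla_tb=\nabla_\xi a+T(a_w,b),\qquad b(0)=0.
\end{equation}
Setting $\theta_w(\xi)=b(1)$ defines linear maps $\theta_w:\R^k\to A_{\tgt E(w)}$, smooth in $w$.

If $w:I\to W$ is a vertical curve, apply Lemma \ref{lem:fill} to the family $a_{w(\eps)}$ with $b_0=0$. The side $t=1$ of the resulting square is $\theta(\dot w)$. Hence $\theta(\dot w)$ is an $A$-path over $\tgt E(w)$, and by \eqref{eq:boundary}
\begin{equation}\label{eq:move}
E(w(1))=[\theta(\dot w)]\,E(w(0)).
\end{equation}

\begin{definition}
The map $E:W\to\G$, together with the family representing it, is a \emph{prechart} if every $\theta_w$ is invertible.
\end{definition}

\begin{proposition}\label{prop:exist}
Every $g\in\G$ is in the image of a prechart.
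\end{proposition}

\begin{proof}
Represent $g$ by the trajectory of a time-dependent section $\eta$ from $y_0=\src(g)$, and choose a frame at $x=\tgt(g)$. Let $a_{(u,y)}$ be the concatenation of the trajectory of $\eta$ from $y$ with the trajectory of $e_u$ from its end-point. Then $E(0,y_0)=g$.

We solve \eqref{eq:theta} at $(0,y_0)$. For $t\le\frac12$ the family does not depend on $u$, so $b=0$. For $t\ge\frac12$ the path $a_{(0,y_0)}$ is $0_x$, and the equation is $\partial_tb=2\tau'(2t-1)e_\xi(x)$. Thus $\theta_{(0,y_0)}(\xi)=e_\xi(x)$. Now restrict to the open set where $\theta$ is invertible.
\end{proof}

On a prechart, each section $\alpha$ of $A$ determines a vertical vector field
\[
X_\alpha(w)=\theta_w^{-1}\big(\alpha(\tgt E(w))\big).
\]
Flowing along these vector fields amounts to multiplying on the left:

\begin{lemma}\label{lem:flow}
Let $a$ be a trajectory of $\eta$. Let $w$ be an integral curve of the time-dependent vector field $X_{\eta_\eps}$ on $[\eps_0,\eps_1]\subset I$, with $\tgt E(w(\eps_0))=\pi a(\eps_0)$. Then
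\[
E(w(\eps_1))=a[\eps_1,\eps_0]\,E(w(\eps_0)).
\]
\end{lemma}

\begin{proof}
The $A$-path $\theta(\dot w)$ equals $\eta_\eps(\tgt E(w))$ and starts at $\pi a(\eps_0)$. So it coincides with $a$ on $[\eps_0,\eps_1]$. Reparametrize this interval by $I$ and apply \eqref{eq:move}.
\end{proof}

\subsection{Factorization}
The next statement takes the place of the foliation of the space of paths.

\begin{proposition}\label{prop:factor}
Let $E:W\to\G$ be a prechart and $p:Z\to\G$ a plot, with $p(z_0)=E(w_0)$. Then $p=E\circ f$ near $z_0$, for a smooth map $f$ with $f(z_0)=w_0$.
\end{proposition}

\begin{proof}
Write $w_0=(u_0,y_0)$ and $x=\tgt E(w_0)$, and put $w(z)=(u_0,\src p(z))$ for $z$ near $z_0$. The plot $p(z)E(w(z))^{-1}$ takes the value $1_x$ at $z_0$. By Lemma \ref{lem:straight},
\[
p(z)=[a_z]\,E(w(z)),\qquad a_{z_0}=0_x,
\]
for a smooth family $a_z$. Choose a frame at $x$. For $z$ near $z_0$, the path $a_z$ stays over the set where this frame is a basis. Let $\lambda_z(t)\in\R^k$ be its components. Then $a_z$ is the trajectory of $\eta^z_t=e_{\lambda_z(t)}$ from $\tgt E(w(z))$.

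Since $\eta^{z_0}=0$, the integral curve of $X_{\eta^z_t}$ starting at $w(z)$ exists on all of $I$ for $z$ near $z_0$. Its end-point $f(z)$ is smooth in $z$, and $f(z_0)=w_0$. By Lemma \ref{lem:flow}, $E(f(z))=[a_z]E(w(z))=p(z)$.
\end{proof}

\section{Monodromy}\label{sec:mon}

In this section we show that a failure of local injectivity of a prechart produces small nonzero elements of the monodromy groups.

\subsection{Uniform discreteness}\label{sub:disc}
For $v,v'\in Z(\g_x)$, the constant form $v\,dt+v'd\eps$ is a square by \eqref{eq:squareloc}. Comparing its diagonal with two of its sides gives $[v+v']=[v][v']$. So $v\mapsto[v]$ is a homomorphism on $Z(\g_x)$, and its kernel $N_x(A)$ is a subgroup. It is therefore discrete if and only if $r(x)>0$. Conditions (ii) and (iii) of the theorem now both say that $r$ has a positive lower bound near each point, so they are equivalent.

\subsection{Small null-homotopic trajectories}
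We need two lemmas. The first says that a slowly varying vector field has no nonconstant orbit of period one.

\begin{lemma}\label{lem:period}
Let $V$ be a vector field with Lipschitz constant at most $\frac12$ on a subset of a Euclidean space. Every integral curve $\gamma$ of $V$ in that subset with $\gamma(0)=\gamma(1)$ is constant on $I$.
\end{lemma}

\begin{proof}
Let $m=\max_I|\dot\gamma|$. Since $\int_I\dot\gamma=0$,
\[
|\dot\gamma(t)|=\Big|\int_I\big(V(\gamma(t))-V(\gamma(t'))\big)\,dt'\Big|\le\tfrac12\max_{t'}|\gamma(t)-\gamma(t')|\le\tfrac12m.
\]
Hence $m=0$.
\end{proof}

\begin{lemma}\label{lem:hol}
If the constant path $v\in\g_y$ is homotopic to $0_y$, then $e^{-\operatorname{ad}v}$ is the identity of $\g_y$.
\end{lemma}

\begin{proof}
Let $a\,dt+b\,d\eps$ be a homotopy from $v$ to $0_y$, and let $\sigma_0\in\g_y$. Define $\sigma(t,\eps)$ over the base map of the homotopy by
\[
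\nabla_t\sigma=T(a,\sigma),\qquad \sigma(0,\eps)=\sigma_0.
\]
For fixed $\eps$, this is the equation of Lemma \ref{lem:fill} for the constant family of paths equal to $a(\cdot,\eps)$, with $b_0=\sigma_0$. Hence $\#\sigma=0$.

Put $\zeta=\nabla_\eps\sigma-T(b,\sigma)$. In a frame, consider the operators $P=\partial_t+c(a,\cdot)$ and $Q=\partial_\eps+c(b,\cdot)$. Because $\#\sigma=0$, the connection terms cancel, and we have $P\sigma=0$ and $\zeta=Q\sigma$. Therefore
\begin{align*}
P\zeta=(PQ-QP)\sigma={}&(\rho_ac)(b,\sigma)-(\rho_bc)(a,\sigma)+c(\partial_tb-\partial_\eps a,\sigma)\\
&+c(a,c(b,\sigma))-c(b,c(a,\sigma)).
\end{align*}
By \eqref{eq:squareloc} and \eqref{eq:jacobi} this equals $-(\rho_\sigma c)(a,b)$, which is zero. So $\zeta$ satisfies a homogeneous linear equation in $t$. It vanishes at $t=0$, hence everywhere. At $t=1$ we have $b=0$, so $\sigma(1,\eps)\in\g_y$ does not depend on $\eps$. Finally, $\sigma(1,0)=e^{-\operatorname{ad}v}\sigma_0$ and $\sigma(1,1)=\sigma_0$.
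\end{proof}

\begin{proposition}\label{prop:small}
Fix a frame at $x$. For all $(u,y)$ close enough to $(0,x)$, if the trajectory of $e_u$ from $y$ is homotopic to $0_y$, then $e_u(y)\in N_y(A)$.
\end{proposition}

\begin{proof}
Take a small closed coordinate ball $B$ centered at $x$. For $(u,y)$ close to $(0,x)$, the base path of the trajectory stays in $B$, the vector field $\rho_u$ has Lipschitz constant at most $\frac12$ on $B$, and the linear map $c(u,\cdot)$ at $y$ has norm at most $\frac12$.

If the trajectory is homotopic to $0_y$, its base path is closed, hence constant by Lemma \ref{lem:period}. So $v=e_u(y)$ lies in $\g_y$, and the trajectory is the constant path $v$. By Lemma \ref{lem:hol}, every integral curve of the linear vector field $-\operatorname{ad}v$ on $\g_y$ closes up at time $1$. By Lemma \ref{lem:period} again these curves are constant, that is, $v\in Z(\g_y)$.
\end{proof}

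\subsection{Injectivity}
The hypothesis on the monodromy enters only through the following result.

\begin{proposition}\label{prop:inj}
If {\rm(iii)} holds, every prechart $E:W\to\G$ is locally injective.
\end{proposition}

\begin{proof}
Let $w_0\in W$, and choose a frame at $x=\tgt E(w_0)$. For $(u,w)$ near $(0,w_0)$, let $F(u,w)$ be the image of $w$ under the time-one flow of $X_{e_u}$. By Lemma \ref{lem:flow}, $E(F(u,w))=E(w)$ holds only if the trajectory of $e_u$ from $y=\tgt E(w)$ is homotopic to $0_y$. By Proposition \ref{prop:small} and (iii), there is thus a neighborhood $O$ of $(0,w_0)$ on which
\begin{equation}\label{eq:rigid}
E(F(u,w))=E(w)\quad\Longrightarrow\quad u=0.
\end{equation}

Let $W\times_MW$ be the manifold of pairs of points of $W$ with the same $M$-component, and consider
\[
O\to W\times_MW,\qquad (u,w)\mapsto(F(u,w),w).
\]
We have $F(0,w)=w$, and the $u$-derivative of $F$ at $(0,w_0)$ is $\xi\mapsto X_{e_\xi}(w_0)$, an isomorphism onto the vertical vectors. By the inverse function theorem, the image of $O$ contains a neighborhood of $(w_0,w_0)$.

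Suppose now that $w,w'$ are close to $w_0$ and $E(w')=E(w)$. Comparing sources shows that $(w',w)\in W\times_MW$. So $w'=F(u,w)$ with $(u,w)\in O$. By \eqref{eq:rigid}, $u=0$, and so $w'=w$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We saw in \S\ref{sub:disc} that (ii) and (iii) are equivalent. It remains to prove that (iii) is necessary and sufficient for integrability.

\subsection{Necessity}\label{sub:nec}
Let $\HH$ integrate $A$. For a time-dependent section $\eta$, the integral curves of $\eta_t^R$ exist on all of $I$. Indeed, by compactness of the support, those starting at units exist for a uniform length of time, and all others are right translates of these.

Fix a frame at $x$, and let $\Phi(u,y)$ be the image of $1_y$ under the time-one flow of $e_u^R$. Then $\Phi(0,y)=1_y$, and the $u$-derivative of $\Phi$ at $(0,x)$ is the isomorphism $\xi\mapsto e_\xi(x)$ onto $\ker d\src$. So $\Phi$ is injective near $(0,x)$. To obtain (iii), it is enough to show that $e_u(y)\in N_y(A)$ implies $\Phi(u,y)=\Phi(0,y)$.

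Let $a\,dt+b\,d\eps$ be a homotopy from the constant path $e_u(y)$ to $0_y$, and let $\eta_{t,\eps}$ extend $a$. Let $h(\cdot,\eps)$ be the integral curve of $\eta_{t,\eps}^R$ starting at $1_y$. Then $\tgt\circ h(\cdot,\eps)$ is the integral curve of $\#\eta_{t,\eps}$ from $y$, so $\theta_\HH(\partial_th)=a$. By Example \ref{ex:MC} and the uniqueness in Lemma \ref{lem:fill}, $\theta_\HH(\partial_\eps h)=b$. Since $b(1,\eps)=0$, we get $h(1,0)=h(1,1)$. But $h(\cdot,0)$ is the integral curve of $e_u^R$ from $1_y$, and $h(\cdot,1)$ is constant. Hence $\Phi(u,y)=1_y$. \qed

\subsection{Sufficiency}
Assume (iii), and call an injective prechart a \emph{chart}. We show in four steps that $\G$ is a Lie groupoid integrating $A$.

\medskip
\noindent\emph{Claim 1. The charts form a smooth atlas on $\G$, for which the smooth maps into $\G$ are exactly the plots.}

\smallskip
By Propositions \ref{prop:exist} and \ref{prop:inj}, the charts cover $\G$. Let $E:W\to\G$ be a chart and $p$ a plot. By Proposition \ref{prop:factor}, the set $p^{-1}(E(W))$ is open and $E^{-1}\circ p$ is smooth on it. Taking for $p$ another chart, we see that the charts are compatible. Taking $p$ arbitrary, we see that plots are smooth. Conversely, a smooth map into $\G$ is locally of the form $E\circ f$ with $f$ smooth, and so is a plot.

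\medskip
\noindent\emph{Claim 2. $\G$ is a Lie groupoid.}

\smallskip
The unit map and the inversion are plots, hence smooth. In a chart, $\src$ is the projection to $M$. So $\src$ is a submersion, and by inversion so is $\tgt$. The composable pairs therefore form a smooth submanifold of $\G\times\G$. Its two projections to $\G$ are plots, so their pointwise product, which is the multiplication, is smooth.

Points of $\G$ are closed, since $\G$ is locally Euclidean. The diagonal of $\src^{-1}(x)\times\src^{-1}(x)$ is the preimage of $1_x$ under the continuous map $(g,h)\mapsto g^{-1}h$, defined on the closed set $\{\tgt(g)=\tgt(h)\}$. Hence the $\src$-fibers are Hausdorff.

For second countability, cover the units by countably many charts, with union $V$. For any $A$-path $a$, the element $a[t',t]$ lies in $V$ once $|t'-t|$ is small enough. By \eqref{eq:cocycle}, $\G$ is the union of the sets $V^m$ of products of $m$ elements of $V$. Each $V^m$ is a continuous image of a second countable space, so it is covered by countably many charts.

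\medskip
\noindent\emph{Claim 3. The maps $\theta$ of the charts glue to a right-invariant, fiberwise invertible bundle map $\theta:\ker d\src\to A$ over $\tgt$, with $\#\theta=d\tgt$. For each $A$-path $a$ starting at $\tgt(g)$,}
\begin{equation}\label{eq:velocity}
\theta\Big(\frac{d}{d\eps}\,\big(a[\eps,0]\,g\big)\Big)=a(\eps).
\end{equation}

Write $a$ as a trajectory of $\eta$, and let $\eps_0<1$. In any chart around $a[\eps_0,0]g$, Lemma \ref{lem:flow} shows that the smooth curve $a[\eps,0]g$ is an integral curve of $X_{\eta_\eps}$ for $\eps\geq\eps_0$ close to $\eps_0$. This proves \eqref{eq:velocity} with $\theta$ computed in any chart, the case $\eps=1$ following by continuity.

Every $v\in A_{\tgt(g)}$ is the initial value of some $A$-path $a$, and then
\[
\theta_g^{-1}(v)=\frac{d}{d\eps}\Big|_{\eps=0}a[\eps,0]\,g.
\]
The right-hand side involves no chart and commutes with right translations. Finally, $\#\theta=d\tgt$ because $\theta(\dot w)$ is an $A$-path over $\tgt E(w)$ for every vertical curve $w$.

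\medskip
\noindent\emph{Claim 4. The Lie algebroid of $\G$ is $A$.}

\smallskip
By Claim 3, $\theta$ identifies $\ker d\src|_M$ with $A$, preserving anchors, and under this identification $\theta$ is the Maurer--Cartan form of $\G$. Let $[\ ,\ ]'$ be the bracket which $\G$ induces on $\Gamma(A)$, and let $T'$ be the tensor formed from $[\ ,\ ]'$ and $\nabla$. We must show that $T'=T$.

Let $\omega=a\,dt+b\,d\eps$ be a square for the original bracket. The plot $h(t,\eps)=\omega[(t,\eps),(0,0)]$ takes values in one $\src$-fiber, and $h^*\theta=\omega$ by \eqref{eq:cocycle} and \eqref{eq:velocity}. By Example \ref{ex:MC}, $\omega$ is also a square for $[\ ,\ ]'$. Comparing the two equations \eqref{eq:square} gives $T'(a,b)=T(a,b)$.

It remains to note that $a(0,0)$ and $b(0,0)$ can be any two vectors in a fiber $A_x$. Extend them to compactly supported sections $\alpha$ and $\beta$. Let $b_0$ be the trajectory of $\beta$ from $x$, let $a(\cdot,\eps)$ be the trajectory of $\alpha$ from $\pi b_0(\eps)$, and apply Lemma \ref{lem:fill}. Hence $T'=T$, and the theorem is proved. \qed

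\section{Complements}\label{sec:compl}

We end with three remarks on the scope of the argument.

\subsection{Regularity of homotopies}\label{sub:reg}
By Lemma \ref{lem:fill}, our definition of homotopy is that of \cite{CF}, except that there the family $a(t,\eps)$ is allowed to have finite differentiability. This could a priori enlarge the groups $N_x(A)$, but the proof covers that convention too. Condition (iii) for the larger groups implies (iii) for ours, and hence integrability.

Conversely, \S\ref{sub:nec} works whenever $a$ is of class $C^1$. In that case the extension $\eta_{t,\eps}$ is $C^1$ in $(t,\eps)$, so $h$ and $\partial_th$ are $C^1$. The mixed second derivatives of $h$ then exist and agree. This is all that is needed for $\theta_\HH(\partial_\eps h)$ to satisfy the equation \eqref{eq:square} which defines $b$.

\subsection{The source fibers}
As in \cite{CF}, the integration $\G$ has connected and simply connected $\src$-fibers. The curve $a[t,0]$ joins a unit to $[a]$, which gives connectedness. Let $g(t)$ be a smooth loop at $1_x$ in $\src^{-1}(x)$, put $a=\theta(\dot g)$, and let $\eta$ extend $a$. By \eqref{eq:velocity}, both $g(t)$ and $a[t,0]$ are integral curves of $\eta_t^R$ from $1_x$, so they coincide. In particular $[a]=1_x$. If $\omega$ is a homotopy from $a$ to $0_x$, then $\omega[(t,\eps),(0,0)]$ contracts the loop.

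\subsection{The role of the Jacobi identity}
Apart from the anchor identity \eqref{eq:anchor}, the Jacobi identity of $A$ was used in a single computation, that of Lemma \ref{lem:hol}. Its only purpose is to place small null-homotopic vectors in the center of $\g_y$. The leaves of $A$ and Lie's third theorem for Lie algebras were not used at all. They become relevant when one computes $N_x(A)$ from the second homotopy group of the leaf through $x$. That is a separate matter from the theorem proved here, and for it we refer to \cite[\S3]{CF}.

\end{document}
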